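\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Cohomological length functions via ranks of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ob}{\operatorname{\mathsf{Ob}}}
\newcommand{\Mor}{\operatorname{\mathsf{Mor}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\length}{\operatorname{\mathsf{length}}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\C{{\mathsf C}}
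\def\Si{\Sigma}
\def\bbN{{\mathbb N}}
\def\bbZ{{\mathbb Z}}

\begin{document}

\begin{abstract}
  Krause proved that endofinite cohomological functors and cohomological
  functions on a triangulated category decompose uniquely, and that the
  indecomposable functors match the irreducible functions. We give a short
  direct proof. One application of the octahedral axiom yields an identity
  for ranks of morphisms. The theorem follows from this identity, Baer's
  criterion, and the existence of injective envelopes. No abelianisation,
  localisation, or purity is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix an essentially small triangulated category $\C$ and write $\Si$ for its
suspension. Measuring the values of a cohomological functor by their lengths
produces, when these are finite, a function $\Ob\C\to\bbN$. Krause
\cite{Kr2016} described such functions by axioms and showed that an
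indecomposable functor can be reconstructed from its function. In this note we
prove his theorem by computing with the morphisms of $\C$. The definitions are
those of \cite{Kr2016}.

\begin{defn}
  A cohomological functor $H\colon\C^\op\to\Ab$ is \emph{endofinite} if, for
  all $C$ in $\C$, the $\End(H)$-module $H(C)$ is of finite length and at
  least one of the groups $H(\Si^nC)$, $n\in\bbZ$, vanishes. In that case we
  put
  \[\chi_H(C)=\length_{\End(H)}H(C).\]
\end{defn}

\begin{defn}
  We say that $\chi\colon\Ob\C\to\bbN$ is \emph{cohomological} if the
  following hold.
  \begin{enumerate}
  \item[(C1)] $\chi(C\oplus C')=\chi(C)+\chi(C')$ for all $C,C'$.
  \item[(C2)] Each object $C$ has a shift $\Si^nC$ on which $\chi$ vanishes.
  \item[(C3)] Take an exact triangle $A\to B\to C\to$ and number the terms of
    \[\cdots\to\Si^{-1}C\to A\to B\to C\to\Si A\to\cdots\]
    consecutively as $(X_i)_{i\in\bbZ}$, in any way such that $\chi(X_0)=0$.
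    Then for each $n\in\bbZ$ the sum $\sum_i(-1)^{i+n}\chi(X_i)$, taken over
    all $i$ between $0$ and $n$ inclusive, is non-negative, and it is zero if
    $\chi(X_n)=0$.
  \end{enumerate}
  Such a function is \emph{irreducible} if it is neither zero nor a sum of two
  non-zero cohomological functions. A sum of functions is \emph{locally
    finite} if only finitely many of its terms are non-zero on any given
  object.
\end{defn}

The function $\chi_H$ is cohomological, as we recall after
Lemma~\ref{le:rank}. Here is the result to be proved in \S\ref{se:proof}.

\begin{thm}[{Krause \cite[Theorem~1.4]{Kr2016}}]\label{th:main}
  The following hold for any essentially small triangulated category $\C$.
  \begin{enumerate}
  \item An endofinite cohomological functor $\C^\op\to\Ab$ is a direct sum of
    indecomposable ones, each endofinite and with local endomorphism ring. The
    summands are unique up to isomorphism and reindexing.
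  \item A cohomological function on $\C$ is a locally finite sum of
    irreducible ones in exactly one way.
  \item The isomorphism classes of indecomposable endofinite cohomological
    functors correspond bijectively, via $H\mapsto\chi_H$, to the irreducible
    cohomological functions.
  \end{enumerate}
\end{thm}

The proof in \cite{Kr2016} extends $\chi$ to an additive function on the
abelianisation of $\C$, using a Schanuel lemma for triangles. It then invokes
Crawley-Boevey's classification of additive functions \cite{CB1994a} and his
decomposition theorem for objects of finite endolength \cite{CB1994b}. An
appendix to \cite{Kr2016} has a second argument for (2) and (3), which passes
from the abelianisation to a Serre quotient, and from there to a category of
left exact functors. The later accounts known to us, \cite[Chapter~13]{Kr2022}
for endofinite objects and \cite{CGMZ} for rank functions, also go through
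additive functions on abelian categories.

We need none of these constructions. The function $\chi$ assigns a rank
$\rho(f)$ to each morphism $f$, and
\[\rho(f)=\rho(ft)+\rho(qf)\]
whenever $q$ is the map to the cone of $ft$. This identity breaks every
morphism into finitely many \emph{simple} ones. Each simple morphism $s$
determines an injective functor $E_s$, and all three parts of the theorem are
read off from one proposition about these functors. The multiplicities come
out explicitly: $\chi_{E_s}$ occurs $\rho(s)$ times in $\chi$. Apart from the
basic properties of triangles and of modules, we quote only Baer's criterion
and the existence of injective envelopes. In particular, the
Krull--Remak--Schmidt--Azumaya theorem is not used.

Several ideas are borrowed. Ranks of morphisms in a triangulated category, the
formulas \eqref{eq:nullity} and \eqref{eq:cone}, and the use of the octahedral
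axiom to compare ranks appear in work of Chuang and Lazarev \cite[\S2]{CL},
for functions compatible with $\Si$. The identity above expresses, inside
$\C$, the additivity on the abelianisation established in \cite{Kr2016} and
\cite{CGMZ}. Simple morphisms stand in for the simple objects of the Serre
quotient in \cite[Appendix~B]{Kr2016}, and the use of injective envelopes
follows that appendix, \cite{CB1994a}, and \cite{Ga}. The injectivity of
endofinite functors is in \cite{Kr1999}, their study through ideals of
morphisms is in \cite{KR}, and the way we decompose an injective object goes
back to Matlis \cite{Ma}. What we add is a route to the theorem that works
with $\C$ and the functors on $\C$ alone.

\section{Proof of the main theorem}\label{se:proof}

We first turn a cohomological function into a function on morphisms. Then we
study the cohomological functors that annihilate all morphisms of rank zero.

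\subsection*{The functor category}

Write $\Mod\C$ for the category of additive functors $\C^\op\to\Ab$. Given $H$
in $\Mod\C$, a morphism $f\colon A\to B$, and $x\in H(B)$, we set
\[xf=H(f)(x)\qquad\text{and}\qquad H[f]=\{xf\mid x\in H(B)\}.\]
Any morphism $H\to H'$ maps $H[f]$ into $H'[f]$. In particular, $H[f]$ is an
$\End(H)$-submodule of $H(A)$.

Call $(f,g)$ an \emph{exact pair} if there is an exact triangle
$A\xto{f}B\xto{g}C\to$. Then $f$ is a weak kernel of $g$, and $g$ is a weak
cokernel of $f$. Each morphism is the first member of some exact pair and the
second member of another, and $\Si^{\pm1}$ preserves exact pairs. The functor
$H$ is cohomological precisely when $\{x\mid xf=0\}=H[g]$ for all exact pairs
$(f,g)$.

These are the two textbook facts that we use; see \cite[Chapters~V and X]{St}.
\begin{enumerate}
\item[--] \emph{Baer's criterion.} A functor $H$ is injective in $\Mod\C$ if,
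  for each subfunctor $I\subseteq\Hom(-,C)$ and each $\phi\colon I\to H$,
  there is $x\in H(C)$ with $\phi(f)=xf$ for all $f$ in $I$.
\item[--] \emph{Injective envelopes.} Each $M$ in $\Mod\C$ is a subfunctor of
  an injective functor $E$ in which it is \emph{essential}, that is, $M$ has
  non-zero intersection with every non-zero subfunctor of $E$.
\end{enumerate}
An injective functor $E$ is cohomological, by Yoneda's lemma and the exactness
of $\Hom(-,E)$.

\subsection*{Ranks of morphisms}

Condition (C3) amounts to a rank--nullity formula.

\begin{lem}\label{le:rank}
  Let $\chi\colon\Ob\C\to\bbN$ satisfy \textup{(C1)} and \textup{(C2)}. Then
  $\chi$ is cohomological if and only if there is a function
  $\rho\colon\Mor\C\to\bbN$ such that
  \begin{equation}\label{eq:nullity}
    \rho(f)+\rho(g)=\chi(B)\quad\text{for each exact triangle }
    A\xto{f}B\xto{g}C\to.
  \end{equation}
  In that case $\rho$ is unique.
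\end{lem}

\begin{proof}
  By (C1), we have $\chi(0)=0$ and $\chi$ is constant on isomorphism classes.
  Take an exact triangle and number its long sequence so that $\chi(X_0)=0$,
  as (C2) permits. Attach an unknown $r_i$ to the arrow $X_i\to X_{i+1}$ and
  consider the system
  \begin{equation}\label{eq:system}
    r_{i-1}+r_i=\chi(X_i)\qquad(i\in\bbZ).
  \end{equation}
  A solution in $\bbN$ has $r_{-1}=r_0=0$. There is exactly one solution in
  $\bbZ$ with this property. Its entries $r_n$ for $n\ge0$, and $r_{n-1}$ for
  $n\le0$, are the alternating sums in (C3). If they are non-negative, then
  $\chi(X_n)=0$ forces $r_{n-1}=r_n=0$. So \eqref{eq:system} has at most one
  solution in $\bbN$, and (C3) says that it has one for every exact triangle.

  Given $\rho$, we obtain such a solution by applying \eqref{eq:nullity} to
  all rotations of the triangle. Hence (C3) holds and $\rho$ is unique.
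  Conversely, assume (C3). Complete a morphism $f$ to an exact triangle and
  let $\rho(f)$ be the number attached to $f$. This is well defined because
  the cone of $f$ is unique up to isomorphism. It satisfies \eqref{eq:nullity}
  because rotating a triangle only shifts the system.
\end{proof}

We call $\rho$ the \emph{rank} of $\chi$. Note that $\rho(f)\le\chi(B)$ for
each $f\colon A\to B$, and that $\rho(\id_B)=\chi(B)$. The lemma has two
immediate consequences.
\begin{enumerate}
\item[(R1)] If $H$ is endofinite, then $\chi_H$ is cohomological with rank
  $\rho_H(f)=\length_{\End(H)}H[f]$. Indeed, $0\to H[g]\to H(B)\to H[f]\to0$
  is exact for each triangle as in \eqref{eq:nullity}.
\item[(R2)] If a locally finite sum of cohomological functions satisfies (C2),
  then it is cohomological, and its rank is the sum of their ranks.
\end{enumerate}

From now on $\chi$ is a cohomological function with rank $\rho$.

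\begin{lem}\label{le:key}
  Let $X\xto{t}A\xto{f}B\xto{q}Q$ be morphisms such that $(ft,q)$ is an exact
  pair. Then
  \[\rho(f)=\rho(ft)+\rho(qf).\]
\end{lem}

\begin{proof}
  For a morphism $u\colon U\to V$ with cone $W$, three consecutive equations
  of \eqref{eq:system} give
  \begin{equation}\label{eq:cone}
    \rho(u)+\rho(\Si u)=\chi(V)-\chi(W)+\chi(\Si U).
  \end{equation}
  Choose an exact triangle $A\xto{f}B\xto{g}C\to$ and let $C'$ be the cone of
  $qf$. The octahedral axiom yields an exact triangle
  $C\to C'\to\Si X\to\Si C$ whose last morphism is $\pm\Si(gft)=0$. Thus
  $C'\cong C\oplus\Si X$. The right hand sides of \eqref{eq:cone} for $ft$ and
  $qf$ are therefore
  \[\chi(B)-\chi(Q)+\chi(\Si X)\qquad\text{and}\qquad
    \chi(Q)-\chi(C)-\chi(\Si X)+\chi(\Si A),\]
  and they add up to the one for $f$. Setting
  \[d_n=\rho(\Si^nf)-\rho(\Si^n(ft))-\rho(\Si^n(qf)),\]
  we get $d_0+d_1=0$. The same argument for $\Si^nt,\Si^nf,\Si^nq$ gives
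  $d_n+d_{n+1}=0$ for all $n\in\bbZ$. By (C2), some $n$ satisfies
  $\chi(\Si^n(B\oplus Q))=0$. Then $d_n=0$, and so $d_0=0$.
\end{proof}

\begin{lem}\label{le:ineq}
  The following inequalities hold whenever their terms are defined.
  \begin{enumerate}
  \item $\rho(gf)\le\rho(g)$ and $\rho(gf)\le\rho(f)$.
  \item $\rho([f\ g])\le\rho(f)+\rho(g)$, where
    $[f\ g]\colon A\oplus A'\to B$ has components $f$ and $g$.
  \item $\rho(f)\le\rho(fk)+\rho(g)$ if $(k,g)$ is an exact pair.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The first inequality is contained in Lemma~\ref{le:key}. For the second,
  take exact pairs $(k,f)$ and $(k',gf)$. Then $k$ factors through $k'$, so
  $\rho(k)\le\rho(k')$, while $\rho(k)+\rho(f)=\rho(k')+\rho(gf)$ by
  \eqref{eq:nullity}.

  (2) For an exact pair $(f,q)$, Lemma~\ref{le:key} gives
  $\rho([f\ g])=\rho(f)+\rho([0\ qg])$, and $[0\ qg]$ factors through $g$.

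  (3) For an exact pair $(fk,q)$, Lemma~\ref{le:key} gives
  $\rho(f)=\rho(fk)+\rho(qf)$, and $qf$ factors through $g$ since $qfk=0$.
\end{proof}

\subsection*{Admissible functors}

\begin{defn}
  A morphism $f$ is \emph{null} if $\rho(f)=0$. A morphism $s$ is
  \emph{simple} if it is not null and each composite $st$ has rank $0$ or
  $\rho(s)$. A cohomological functor $H$ is \emph{admissible} if $H[f]=0$ for
  all null morphisms $f$.
\end{defn}

The null morphisms form an ideal, by parts (1) and (2) of
Lemma~\ref{le:ineq}. Direct sums and direct summands of admissible functors
are admissible.

Lemma~\ref{le:key} has a counterpart for any cohomological functor $H$. If
$(ft,q)$ is an exact pair, then $yft=0$ is equivalent to $y\in H[q]$. This
gives an exact sequence of $\End(H)$-modules
\begin{equation}\label{eq:ses}
  0\lto H[qf]\lto H[f]\xto{\ x\mapsto xt\ }H[ft]\lto0.
\end{equation}
When $\rho(ft)=\rho(f)$, the morphism $qf$ is null. For admissible $H$ we
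conclude:
\begin{equation}\label{eq:cancel}
  \rho(ft)=\rho(f),\quad x\in H[f],\quad xt=0\qquad\Longrightarrow\qquad x=0.
\end{equation}

\begin{lem}\label{le:series}
  For each object $C$ there are simple morphisms $s_1,\ldots,s_n$ such that
  $\chi(C)=\sum_j\rho(s_j)$ and, for every admissible $H$, the
  $\End(H)$-module $H(C)$ has a filtration with factors
  $H[s_1],\ldots,H[s_n]$.
\end{lem}

\begin{proof}
  We prove this with $\rho(f)$ and $H[f]$ in place of $\chi(C)$ and $H(C)$, by
  induction on $\rho(f)$; then we take $f=\id_C$. If $f$ is null, let $n=0$.
  Otherwise choose $t$ with $\rho(ft)$ positive and as small as possible. Then
  $s_1=ft$ is simple. For an exact pair $(ft,q)$ we have
  $\rho(qf)=\rho(f)-\rho(s_1)$ by Lemma~\ref{le:key}. Apply the induction
  hypothesis to $qf$ and use \eqref{eq:ses}.
\end{proof}

\begin{lem}\label{le:inj}
  Every admissible functor $H$ is injective.
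\end{lem}

\begin{proof}
  Let $I\subseteq\Hom(-,C)$ be a subfunctor and $\phi\colon I\to H$ a
  morphism. Each $f$ in $I$ satisfies $\phi(f)\in H[f]$, because
  $\phi(f)k=\phi(fk)=0$ for an exact pair $(k,f)$. Ranks in $I$ are bounded by
  $\chi(C)$, so we may fix $f$ in $I$ of maximal rank. Write $\phi(f)=xf$. For
  any $g$ in $I$, the morphism $h=[f\ g]$ lies in $I$ and $f=ht$, where $t$ is
  the first inclusion. Thus $\rho(ht)=\rho(h)$. The element $xh-\phi(h)$ of
  $H[h]$ is annihilated by $t$, so it is zero by \eqref{eq:cancel}. Composing
  with the second inclusion gives $xg=\phi(g)$, and Baer's criterion applies.
\end{proof}

\subsection*{The functor of a simple morphism}

Let $s\colon X\to B$ be simple. The morphisms $t$ such that $st$ is null form
a subfunctor of $\Hom(-,X)$. Let $M$ be the quotient, $e\in M(X)$ the class of
$\id_X$, and $E_s$ an injective envelope of $M$. So the elements of $M$ are
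those of the form $et$, and
\[et=0\quad\Longleftrightarrow\quad st\text{ is null}.\]

\begin{prop}\label{pr:simple}
  Let $s$ be a simple morphism.
  \begin{enumerate}
  \item We have $0\neq e\in E_s[s]$ and
    $\rho(s)=\min\{\rho(g)\mid E_s[g]\neq0\}$. In particular, $E_s$ is
    admissible.
  \item For admissible $H$, the map
    \[\Hom(E_s,H)\lto H[s],\quad\phi\mapsto\phi(e),\]
    is surjective, and $\phi$ is a split monomorphism if and only if
    $\phi(e)\neq0$.
  \item The ring $\End(E_s)$ is local. Its non-units are the endomorphisms
    annihilating $e$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) The functor $E_s$ is injective, hence cohomological. We have $e\neq0$
  since $s$ is not null, and $e\in E_s[s]$ since $ek=0$ for an exact pair
  $(k,s)$. Now let $0\neq zg\in E_s[g]$. The elements $zgu$ form a non-zero
  subfunctor of $E_s$, so $zgu=et\neq0$ for some $u$ and $t$. Then $st$ is not
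  null. For an exact pair $(k,gu)$ we have $etk=0$, so $stk$ is null.
  Lemma~\ref{le:ineq} yields
  \[\rho(s)=\rho(st)\le\rho(stk)+\rho(gu)\le\rho(g).\]

  (2) Let $0\neq x\in H[s]$. If $st$ is null, then $xt\in H[st]=0$. If not,
  then $\rho(st)=\rho(s)$, and $xt\neq0$ by \eqref{eq:cancel}. So
  $et\mapsto xt$ defines a monomorphism $M\to H$. It extends to $E_s$ by
  Lemma~\ref{le:inj}. Every extension is a monomorphism because $M$ is
  essential, and it splits because $E_s$ is injective. Conversely, a
  monomorphism does not annihilate $e$.

  (3) For $\alpha\in\End(E_s)$, one of $\alpha$ and $1-\alpha$ does not
  annihilate $e$, and is therefore a split monomorphism. So $0$ and $1$ are
  the only idempotents, and every split monomorphism $E_s\to E_s$ is
  invertible. Hence $\alpha$ or $1-\alpha$ is a unit, and (2) identifies the
  non-units.
\end{proof}

\begin{cor}\label{co:indec}
  Each non-zero admissible functor has a direct summand isomorphic to some
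  $E_s$. Each indecomposable admissible functor $E$ is endofinite, and for
  simple $s$ we have
  \begin{equation}\label{eq:delta}
    \rho_E(s)=\begin{cases}1&\text{if }E\cong E_s,\\
      0&\text{otherwise.}\end{cases}
  \end{equation}
\end{cor}

\begin{proof}
  If $H\neq0$ is admissible, then $H[s]\neq0$ for some simple $s$ by
  Lemma~\ref{le:series}. For any such $s$, Proposition~\ref{pr:simple} makes
  $E_s$ a summand of $H$. In particular, $E[s]=0$ unless $E\cong E_s$. The
  module $E_s[s]$ is the quotient of the local ring $\End(E_s)$ by its
  non-units, so it has length one. By Lemma~\ref{le:series}, the length of
  $E(C)$ is now at most $\chi(C)$ for all $C$. Together with (C2), this shows
  that $E$ is endofinite.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  (1) Let $H$ be endofinite and take $\chi=\chi_H$. Then $H$ is admissible by
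  (R1). Zorn's lemma provides a maximal set of subfunctors of $H$, each
  isomorphic to some $E_s$, whose sum $H'$ is direct. The functor $H'$ is
  admissible, so $H=H'\oplus H''$ by Lemma~\ref{le:inj}. Maximality and
  Corollary~\ref{co:indec} force $H''=0$. This is a decomposition of the
  required kind.

  For uniqueness, fix a simple morphism $s$ and let $D_s$ be the residue
  division ring of $\End(E_s)$. By Proposition~\ref{pr:simple} we have
  $H[s]\cong\Hom(E_s,H)/K$, where $K$ consists of the morphisms that are not
  split monomorphisms. Precomposition with a unit of $\End(E_s)$ preserves
  $K$, and precomposition with a non-unit sends every morphism into $K$. So
  $H[s]$ is a vector space over $D_s$, functorially in the admissible functor
  $H$, and $E_s[s]$ has dimension one. Now let $H=\bigoplus_iH_i$ be any
  decomposition into indecomposables. By Corollary~\ref{co:indec}, each $H_i$
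  is isomorphic to the functor of some simple morphism, and $H_i[s]=0$ unless
  $H_i\cong E_s$. Since $H[s]=\bigoplus_iH_i[s]$, the functor $E_s$ occurs
  exactly $\dim_{D_s}H[s]$ times.

  (2) and (3). By an \emph{expansion} of a cohomological function $\chi$ we
  mean a locally finite sum $\chi=\sum_i\chi_{H_i}$ in which each $H_i$ is
  indecomposable and endofinite. We claim that $\chi$ has an expansion, and
  that the family $(H_i)$ is unique up to isomorphism and reindexing.

  Let $E$ run through the indecomposable admissible functors, up to
  isomorphism, and put $m_E=\min\{\rho(g)\mid E[g]\neq0\}$. Thus
  $m_{E_s}=\rho(s)$ by Proposition~\ref{pr:simple}. Given an object $C$,
  choose $s_1,\ldots,s_n$ as in Lemma~\ref{le:series}. By \eqref{eq:delta},
  $\chi_E(C)$ is the number of indices $j$ with $E\cong E_{s_j}$. So it
  vanishes for all but finitely many $E$, and
  \[\sum_Em_E\,\chi_E(C)=\sum_j\rho(s_j)=\chi(C).\]
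  This gives an expansion. For any expansion, (R2) yields
  $\rho=\sum_i\rho_{H_i}$. Hence each $H_i$ is admissible, and so isomorphic
  to some $E_s$. Evaluating at $s$ and using \eqref{eq:delta}, we find that
  $E_s$ occurs exactly $\rho(s)$ times. The claim follows.

  Let $H$ be indecomposable and endofinite. By the claim, $\chi_H$ determines
  $H$ up to isomorphism. Moreover, $\chi_H$ is irreducible: it is non-zero,
  and if it were a sum of two non-zero cohomological functions, then expanding
  both would give an expansion of $\chi_H$ with more than one term.
  Conversely, let $\chi$ be irreducible and remove one term $\chi_H$ from its
  expansion. The remaining sum is bounded by $\chi$, so it satisfies (C2) and
  is cohomological by (R2). It must be zero, and $\chi=\chi_H$. This proves
  (3), and (2) is now a restatement of the claim.
\end{proof}

\section{Properties of admissible functors}

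The same argument computes the function of a decomposable functor. Taking
$\chi=\chi_H$ in the next statement recovers \cite[Proposition~3.1]{Kr2016};
for the first step of the proof, compare \cite[\S2.1]{CGMZ}.

\begin{prop}
  Let $H$ be admissible for a cohomological function $\chi$. Then $H$ is
  endofinite and $\chi_H=\sum_E\chi_E$, where $E$ runs through the
  indecomposable direct summands of $H$, up to isomorphism.
\end{prop}

\begin{proof}
  Let $s$ be simple. Any two non-zero elements of $H[s]$ have the form
  $\phi(e)$ and $\psi(e)$ for split monomorphisms $\phi,\psi\colon E_s\to H$.
  A left inverse of $\phi$, followed by $\psi$, takes the first to the second.
  So $H[s]$ has length one over $\End(H)$ if $E_s$ is a summand of $H$, and it
  is zero otherwise. Now count the factors in Lemma~\ref{le:series}, using
  \eqref{eq:delta}.
\end{proof}

\begin{exm}
  Let $\C$ be the category of perfect complexes over $\bbZ$, let $p$ be a
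  prime, and put $H=\Hom(-,\bbZ/p^2)$ and $\chi=\chi_H$. Consider the exact
  triangle $\bbZ\xto{s}\bbZ\xto{q}\bbZ/p\to$, where $s$ is multiplication by
  $p$. Then $H[s]=H[q]=p\bbZ/p^2$, so $s$ and $q$ have rank one and are
  simple. Lemma~\ref{le:key} for $f=\id_\bbZ$ and $t=s$ reads $2=1+1$, and
  \eqref{eq:ses} is the composition series of $H(\bbZ)=\bbZ/p^2$. Since $H$ is
  indecomposable, $E_s\cong H\cong E_q$.
\end{exm}

\end{document}
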